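# A short proof of Nguyen's theorem on reflecting complementary media

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-M. Nguyen characterized the sources for which the field in a reflecting complementary medium stays bounded in $H^1$ as the loss tends to zero, and identified its weak limit. We give a short proof of this theorem. One identity, comparing the solutions at two values of the loss, yields both convergence and blow-up. No estimate of the resolvent for small loss is needed, and no subsequence is extracted. The proof also gives strong $H^1$ convergence and removes one of the two non-resonance hypotheses.

## 1. The theorem

Let $\Omega_1\Subset\Omega_2\Subset\Omega_3\Subset\Omega$ be smooth, bounded, connected open subsets of $\mathbb R^d$, $d=2,3$. Put
$$\Gamma_j=\partial\Omega_j,\qquad S=\Omega_2\setminus\overline{\Omega}_1,\qquad T=\Omega_3\setminus\overline{\Omega}_2,\qquad E=\Omega\setminus\overline{\Omega}_3 .$$
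Let $k\ge0$. Let $A$ be a bounded, measurable, uniformly elliptic, real symmetric matrix function on $\Omega$, piecewise $C^1$ if $d=3$. (Symmetry is used tacitly in [1]; see Remark 2.) Let $\Sigma$ be a measurable function bounded above and below by positive constants.

For $\delta\ge0$, set $s_\delta=-1+i\delta$ in the shell $S$ and $s_\delta=1$ elsewhere. Given $f\in L^2(\Omega)$, consider
$$\operatorname{div}(s_\delta A\nabla u)+k^2s_0\Sigma u=s_0f\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega).\tag{1}$$
We call the case $\delta=0$ the *lossless equation*.

**The medium.** For a diffeomorphism $\Phi$ and a scalar function $g$, write
$$\Phi_*A=\frac{D\Phi\,A\,D\Phi^{T}}{|\det D\Phi|}\circ\Phi^{-1},\qquad \Phi_*g=\frac{g}{|\det D\Phi|}\circ\Phi^{-1}.$$
We assume that there are $C^1$ diffeomorphisms $F:\overline S\to\overline T$ and $K:\overline\Omega_1\to\overline\Omega_3$ such that
$$F=\mathrm{id}\ \text{ on }\Gamma_2,\qquad K=F\ \text{ on }\Gamma_1,\qquad F_*A=A,\quad k^2F_*\Sigma=k^2\Sigma\ \text{ in }T.\tag{RC}$$
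Every reflecting complementary medium in the sense of [1, Definition 1] satisfies (RC). One takes $K=G\circ F$, where $G$ is the second reflection in that definition, which fixes $\Gamma_3$ pointwise.

Let $(\hat A,\hat\Sigma,\hat f)$ equal $(A,\Sigma,f)$ in $E$ and $(K_*A,K_*\Sigma,K_*f)$ in $\Omega_3$. Put
$$Pw=\operatorname{div}(A\nabla w)+k^2\Sigma w,\qquad \hat Pw=\operatorname{div}(\hat A\nabla w)+k^2\hat\Sigma w .$$
As in [1], we assume the following non-resonance condition, which is automatic for $k=0$:
$$w\in H^1_0(\Omega),\quad \hat Pw=0\ \text{ in }\Omega\quad\Longrightarrow\quad w=0.\tag{NR}$$

**Compatible sources.** A *triple* $(U,V,W)$ consists of $U,V\in H^1(T)$ and $W\in H^1(\Omega\setminus\Gamma_3)$ with $W=0$ on $\partial\Omega$. Write $W^+=W|_E$ and $W^-=W|_{\Omega_3}$. Let $\nu$ be the unit normal on $\Gamma_j$ pointing out of $\Omega_j$. The symbol $\partial_\nu$ denotes the conormal derivative, formed with $A$ for $U,V$ and with $\hat A$ for $W^\pm$.

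The source $f$ is *compatible* if some triple satisfies
$$
\begin{array}{lll}
PU=F_*f-f\ \text{ in }T,\quad & U=0\ \text{ on }\Gamma_2, & \partial_\nu U=0\ \text{ on }\Gamma_2,\\[4pt]
\hat PW=\hat f\ \text{ in }\Omega\setminus\Gamma_3, & W^--W^+=U\ \text{ on }\Gamma_3,\quad & \partial_\nu W^--\partial_\nu W^+=\partial_\nu U\ \text{ on }\Gamma_3,\\[4pt]
PV=f\ \text{ in }T, & V=W^+\ \text{ on }\Gamma_3, & \partial_\nu V=\partial_\nu W^+\ \text{ on }\Gamma_3.
\end{array}\tag{2}
$$
The rows of (2) are the three problems in [1, Definition 2]. To a triple we associate the function
$$
u=\begin{cases}
W^+&\text{in }E,\\
V&\text{in }T,\\
(U+V)\circ F&\text{in }S,\\
W^-\circ K&\text{in }\Omega_1.
\end{cases}\tag{3}
$$
When the triple solves (2), this is the function called $NI(f)$ in [1].

> **Theorem.** Assume (RC) and (NR), and let $f\in L^2(\Omega)$. For every $\delta>0$, problem (1) has a unique solution $u_\delta$. Its shell energy $\int_SA\nabla u_\delta\cdot\nabla\bar u_\delta$ is a nonincreasing function of $\delta$.
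>
> **(a)** If $f$ is compatible, then (2) has exactly one solution, and (3) is the unique solution $u_0$ of the lossless equation. Moreover, $u_\delta\to u_0$ strongly in $H^1(\Omega)$ as $\delta\to0$.
>
> **(b)** If $f$ is not compatible, then $\|\nabla u_\delta\|_{L^2(S)}\to\infty$ as $\delta\to0$. In particular, $\|u_\delta\|_{H^1(\Omega)}\to\infty$.

## 2. Previous work and what is new

Nicorovici, McPhedran and Milton [5] treated concentric discs with $k=0$ by separation of variables. The general result is due to Nguyen [1, Theorems 1 and 2]. He proves (a) with convergence weak in $H^1$ and strong in $L^2$, and (b) for $\|u_\delta\|_{H^1(\Omega)}$. Besides (NR), he assumes uniqueness for the Dirichlet problem for $P$ in $\Omega\setminus\overline\Omega_2$.

The proof in [1] has three parts.

1. A stability estimate of order $1/\delta$ is proved by contradiction and compactness, using trace estimates and two auxiliary boundary value problems.
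2. A reflection rule for fluxes is used to show that a lossless solution has the form (3). A separate step verifies that (3) is a solution.
3. Two weak compactness arguments give the convergence and the blow-up.

I know of no simpler proof of the full theorem. The survey [3] gives a streamlined version of this scheme for a radial lens. It derives the stability estimate directly when $k=0$, and refers to variants of the lemma of [1] when $k>0$. A whole-space stability estimate in [4] again rests on a compactness argument. The Maxwell analogue of the theorem is in [2]. Both [2] and [3] state strong convergence, with rates, in their own settings and for sources supported outside $\Omega_3$.

The present proof differs as follows.

* **Parts 1 and 3 are replaced by one identity**, (7) below. It shows that the shell energy is monotone, and that the gradients in the shell form a Cauchy family when this energy is bounded. The inverse operator at the single value $\delta=1$ then gives convergence in all of $\Omega$.
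* **Part 2 becomes one reversible computation.** Read by columns, (2) is the lossless equation in new unknowns. No transformation rule for fluxes is needed.
* **The conclusion is stronger.** We obtain strong $H^1$ convergence for every compatible source, and monotone blow-up in the shell for every other source. The exterior Dirichlet hypothesis is not used, and all $k\ge0$ are treated together.

The substitution (3) is Nguyen's. The passage from (7) to convergence is a device from monotone operator theory, due to Crandall and Pazy [6]; it is proved in full below. Rotating a lossy form to make it coercive is standard; see, for example, [7].

**Tools.** We use the trace theorem, Green's formula, the Lax–Milgram and Rellich theorems, and the Fredholm alternative. Like [1], we also use the classical unique continuation principle:

> **(UC)** If $D\subset\Omega$ is open and connected, and $w\in H^1(D)$ satisfies $Pw=0$ in $D$ and vanishes on a nonempty open subset of $D$, then $w=0$.

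For $d=2$, see [8]. For $d=3$, this is the theorem for Lipschitz coefficients [9, §17.2], applied piece by piece as in [10]. Here, as in [1], the piecewise regularity of $A$ serves only to guarantee (UC). No result of [1]–[4] is used.

## 3. The lossless equation

**Lemma 1.** *Formula (3) is a bijection from the solutions of (2) onto the solutions of the lossless equation.*

*Proof.* Formula (3) is a bijection from triples onto functions that are $H^1$ in each of $E,T,S,\Omega_1$ and vanish on $\partial\Omega$. The traces of $u$ agree across $\Gamma_2$, $\Gamma_3$ and $\Gamma_1$ exactly when, respectively,
$$U=0\ \text{ on }\Gamma_2,\qquad V=W^+\ \text{ on }\Gamma_3,\qquad W^-=U+V\ \text{ on }\Gamma_3 .$$
So $u\in H^1_0(\Omega)$ if and only if the second column of (2) holds. Assume that it does.

Write
$$R_D(w,g;\psi)=\int_D\big(A\nabla w\cdot\nabla\bar\psi-k^2\Sigma w\bar\psi+g\bar\psi\big),$$
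and define $\hat R_D$ in the same way with $\hat A,\hat\Sigma$. The lossless equation says that
$$R(\varphi):=(R_E+R_T-R_S+R_{\Omega_1})(u,f;\varphi)$$
vanishes for all $\varphi\in H^1_0(\Omega)$. Put $\varphi_F=\varphi\circ F^{-1}$ and $\varphi_K=\varphi\circ K^{-1}$. Changing variables by $F$ in $S$ and by $K$ in $\Omega_1$, and using (RC), we get
$$R(\varphi)=R_E(W^+,f;\varphi)+R_T(V,f;\varphi)-R_T(U+V,F_*f;\varphi_F)+\hat R_{\Omega_3}(W^-,\hat f;\varphi_K).\tag{4}$$
Hence $R$ vanishes on $H^1_0$ of each of the four regions if and only if the first column of (2) holds.

Assume this too. Green's formula, which defines the conormal derivatives in $H^{-1/2}$, turns each term of (4) into boundary terms. Since $\varphi_F=\varphi$ on $\Gamma_2$ and $\varphi_K=\varphi_F$ on $\Gamma_3$, their sum is
$$R(\varphi)=\langle\partial_\nu U,\varphi\rangle_{\Gamma_2}+\langle\partial_\nu V-\partial_\nu W^+,\varphi\rangle_{\Gamma_3}+\langle\partial_\nu W^--\partial_\nu U-\partial_\nu V,\varphi_F\rangle_{\Gamma_3}.$$
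The three pairings involve the traces of $\varphi$ on the disjoint surfaces $\Gamma_2$, $\Gamma_3$ and $\Gamma_1$. These traces can be prescribed independently in $H^{1/2}$. So $R=0$ if and only if the third column of (2) holds. ∎

**Lemma 2.** *The lossless equation has at most one solution.*

*Proof.* Let $u$ be a solution with $f=0$, and let $(U,V,W)$ be its triple. By the first row of (2), the extension of $U$ by zero to $\Omega_3$ is an $H^1$ solution of $PU=0$. So $U=0$ by (UC). The second row now says that $W\in H^1_0(\Omega)$ and $\hat PW=0$ in $\Omega$. So $W=0$ by (NR).

Thus $u=0$ in $E$ and in $\Omega_1$. Since $u$ vanishes in $\Omega_1$, the lossless equation in $\Omega_2$ reads $-Pu=0$, and (UC) gives $u=0$ in $\Omega_2$. Finally, $V=u\circ F^{-1}-U=0$ in $T$. ∎

## 4. The limit of vanishing loss

Let $H=H^1_0(\Omega)$, with antidual $H^*$. Define $L_0,B:H\to H^*$ and $\ell\in H^*$ by
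$$\langle L_0u,v\rangle=\int_\Omega s_0\big(A\nabla u\cdot\nabla\bar v-k^2\Sigma u\bar v\big),\qquad \langle Bu,v\rangle=\int_SA\nabla u\cdot\nabla\bar v,\qquad \langle\ell,v\rangle=-\int_\Omega s_0f\bar v .$$
Then (1) reads $L_\delta u=\ell$, where $L_\delta=L_0+i\delta B$. The forms of $L_0$ and $B$ are Hermitian. Write $|v|_S^2=\langle Bv,v\rangle$ for the shell energy. By the Cauchy–Schwarz inequality,
$$\|Bv\|_{H^*}\le C|v|_S.\tag{5}$$

**Lemma 3.** *For each $\delta>0$, the operator $L_\delta:H\to H^*$ is an isomorphism.*

*Proof.* We have $\operatorname{Re}\big((1-2i/\delta)s_\delta\big)=1$ throughout $\Omega$. So the principal part of $L_\delta$ is an isomorphism by Lax–Milgram. The zeroth-order part is compact, so it suffices to prove injectivity. If $L_\delta v=0$, then $\delta|v|_S^2=\operatorname{Im}\langle L_\delta v,v\rangle=0$. By (5), $Bv=0$. Hence $L_0v=0$, and $v=0$ by Lemma 2. ∎

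**Proof of the Theorem.** Lemma 3 gives existence and uniqueness of $u_\delta$ for $\delta>0$. Since $L_1=L_\delta+i(1-\delta)B$, it also gives
$$u_\delta=L_1^{-1}\big(\ell+i(1-\delta)Bu_\delta\big).\tag{6}$$

Let $0\le\varepsilon<\delta$, where $\varepsilon=0$ is allowed if the lossless equation has a solution $u_0$. Put $w=u_\delta-u_\varepsilon$. Subtracting the two equations gives
$$L_0w+iB(\delta u_\delta-\varepsilon u_\varepsilon)=0 .$$
Test with $w$ and take imaginary parts. Since $\langle L_0w,w\rangle$ is real, we find
$$\operatorname{Re}\langle B(\delta u_\delta-\varepsilon u_\varepsilon),w\rangle=0.$$
Now $2(\delta u_\delta-\varepsilon u_\varepsilon)=(\delta+\varepsilon)w+(\delta-\varepsilon)(u_\delta+u_\varepsilon)$, and $\operatorname{Re}\langle B(u_\delta+u_\varepsilon),w\rangle=|u_\delta|_S^2-|u_\varepsilon|_S^2$. Therefore
$$\boxed{\;|u_\varepsilon|_S^2-|u_\delta|_S^2=\frac{\delta+\varepsilon}{\delta-\varepsilon}\,|u_\delta-u_\varepsilon|_S^2 .\;}\tag{7}$$
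In particular, $|u_\delta|_S^2$ is nonincreasing in $\delta$. Let $M\in[0,\infty]$ be its limit as $\delta\downarrow0$.

If the lossless equation has a solution $u_0$, then (7) with $\varepsilon=0$ gives $M\le|u_0|_S^2<\infty$.

Conversely, suppose that $M<\infty$. For $0<\varepsilon<\delta$, (7) gives
$$|u_\delta-u_\varepsilon|_S^2\le M-|u_\delta|_S^2,$$
and the right side tends to $0$ with $\delta$. By (5), $Bu_\delta$ converges in $H^*$. By (6), $u_\delta$ converges in $H$. Its limit solves the lossless equation, because $L_0u_\delta=\ell-i\delta Bu_\delta\to\ell$.

Thus $M<\infty$ if and only if the lossless equation is solvable. By Lemma 1, this happens if and only if $f$ is compatible. In that case $u_\delta$ converges strongly to a lossless solution. By Lemmas 1 and 2, this solution and its triple are unique and are related by (3). This proves (a). Otherwise $M=\infty$, which is (b). ∎

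## 5. Two remarks

Neither remark is needed for the proof.

**Remark 1 (the dichotomy needs neither (RC) nor (NR)).** Lemma 3 used Lemma 2 only for functions $v\in H$ with $L_0v=0$ and $\nabla v=0$ in $S$. Such a function always vanishes. If $k=0$, then $\langle L_0v,v\rangle=0$ gives $\nabla v=0$ in $\Omega$. If $k>0$, the equation gives $v=0$ in $S$, so $Pv=0$ in $\Omega$ and (UC) applies.

Section 4 therefore proves the following without (RC) or (NR). If the lossless equation has a solution in $H^1_0(\Omega)$, then $u_\delta$ converges strongly to a solution. This limit has the least shell energy among all solutions, since $M\le|u_0|_S^2$ for every solution $u_0$. If there is no solution, then $|u_\delta|_S\to\infty$.

**Remark 2 (symmetry of $A$).** Symmetry is not listed among the hypotheses of [1], but it is used there when imaginary parts are taken in the proof of Lemma 1. Without it, $u_\delta$ need not be well defined.

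To see this, take $d=2$ and $k=0$. Let $\Omega_1,\Omega_2,\Omega_3,\Omega$ be the discs centred at $0$ of radii $\frac12,1,2,3$. Let $F(x)=x/|x|^2$, $K(x)=4x$, and $A=I$ outside $\Omega_1$. Fix $\delta>0$, and put $s=-1+i\delta$. For an integer $n\ge1$, define $p,q$ by
$$p+q=1-9^{-n},\qquad s(p-q)=-(1+9^{-n}).$$
As $n\to\infty$, $p$ stays bounded and $q\to i\delta/(2s)\ne0$. Hence
$$\sigma:=s\,\frac{p-4^nq}{p+4^nq}\longrightarrow 1-i\delta .$$
Fix $n$ large, so that $\operatorname{Re}\sigma>0$, and in $\Omega_1$ take the real elliptic matrix
$$A=\begin{pmatrix}\operatorname{Re}\sigma&\operatorname{Im}\sigma\\-\operatorname{Im}\sigma&\operatorname{Re}\sigma\end{pmatrix}.$$
Then (RC) and (NR) hold, and $A\nabla v=\sigma\nabla v$ in $\Omega_1$ for holomorphic $v$. Let $v=h(r)e^{in\theta}$, where
$$h(r)=\begin{cases}(p+4^nq)\,r^n,& r<\frac12,\\ pr^n+qr^{-n},&\frac12<r<1,\\ r^{-n}-9^{-n}r^n,&1<r<3.\end{cases}$$
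The traces and fluxes of $v$ match at $r=\frac12$ and $r=1$, and $v=0$ at $r=3$. So $v$ is a nonzero solution of (1) with $f=0$.
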